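\documentclass[article,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Correlated noise excites breathers without kinks, with probability tending to one, in an ac-driven, lossy sine-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the ac-driven, lossy sine-Gordon equation indicate that the probability of exciting breathers but no kinks is nonmonotonic in the correlation time $\tau$ and in the correlation length $\lambda$ of the noise, with maxima of about $0.9$ and $0.6$. Here a stronger form of this effect is proved, for weak damping, driving close to the plasma frequency, and weak noise acting over activation time scales. At a noise amplitude for which white noise produces kinks, the limiting breather-only probability goes from zero to one and back to zero as either $\tau$ or $\lambda$ grows. The two correlations may also act together. Both edges of the optimal range of $\tau$ are determined up to constant factors. The activation barrier of the breather is comparable to its energy times $1+\tau^2$, so the effective noise strength decreases as $\tau^{-2}$, faster than the noise variance. The excited breather lives exponentially long, and forever if the noise is switched off when it is detected.
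\end{abstract}

\begin{keyword}
Perturbed sine-Gordon model \sep Noise-induced breathers \sep Correlated noise \sep Large deviations \sep Lugiato--Lefever equation
\end{keyword}
\end{frontmatter}

\section{Introduction}

Noise can create coherent structures in a nonlinear medium, and its correlations help to decide which structures appear. Long Josephson junctions are a natural setting for this question. They are described by the sine-Gordon (SG) equation, whose solitons are kinks and breathers. Friction destroys a free breather, but a uniform ac force can lock and sustain it~\cite{KN,LS}. De Santis et al.~\cite{DS23,DS24} found numerically that thermal noise excites such locked breathers from rest, while stronger noise produces kinks.

Di Fresco et al.~\cite{DF} extended these simulations to noise with a correlation time $\tau$ or a correlation length $\lambda$. At an amplitude $\eps$ for which white noise almost always gives kinks, they found that the breather-only frequency $f_b$ peaks at about $0.9$ as a function of $\tau$, and at about $0.6$ as a function of $\lambda$. They also observed a slowdown with $\tau$, which they related heuristically to the variance $\eps/\tau$. On the rigorous side, there are large deviation and exit results for damped wave equations~\cite{Mar,GSS}, a justification of the envelope equation for a driven $\phi^4$ model~\cite{AGS}, and a stability theory for the solitons of that envelope equation~\cite{BdR}. To our knowledge, no earlier work proves the nonmonotonicity, determines how large $f_b$ can be, or locates the optimal correlations.

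In this work we address these three questions for small breathers and weak noise. We prove that $f_b$ tends to one on a wide region of the $(\tau,\lambda)$ plane, and to zero both for white noise and for very strong correlations. We also obtain two-sided bounds on the activation barriers of kinks and breathers. The general viewpoint is that of Freidlin and Wentzell~\cite{FW}, with the action for colored noise used in Refs.~\cite{BM,Dyk}. The results are asymptotic, and they do not cover the parameter values simulated in Ref.~\cite{DF}.

Section~\ref{mat} specifies the model. Section~\ref{res} states the main theorem and applies it to temporal (Sec.~\ref{time}) and spatial (Sec.~\ref{space}) correlations. Section~\ref{end} concludes. The proofs are in \ref{appA}--\ref{appE}.

\section{Materials and methods}
\label{mat}

As in Ref.~\cite{DF}, we consider
\begin{equation}
\varphi_{tt}-\varphi_{xx}+\alpha\varphi_t+\sin\varphi=F(t)+\gamma(x,t),\qquad F(t)=A\sin\omega t, \label{sg}
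\end{equation}
on $[0,L]\times[0,T]$, with $\varphi=\varphi_t=0$ at $t=0$ and $\varphi_x=0$ at $x=0,L$. Solutions are understood in the mild sense. The noise is Gaussian and centered, with
\begin{equation}
\langle\gamma(x,t)\gamma(x',t')\rangle=2\eps\,\mathcal K_\tau(t-t')\,\mathcal K_\lambda(x-x'),\qquad \mathcal K_a(y)=\frac{e^{-|y|/a}}{2a}, \label{cov}
\end{equation}
where $\mathcal K_0$ is the Dirac distribution. The cases $\lambda=0$ and $\tau=0$ are the two noise sources of Ref.~\cite{DF}. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(0,L)$.

The parameters are scaled with a small number $\delta$:
\begin{equation}
\omega=\sqrt{1-\delta^2},\qquad \alpha=\mu\delta^2,\qquad A=4h\mu\delta^3,\qquad L=\ell/\delta .
\end{equation}
A free breather of frequency $\omega$ has width $1/\delta$ and energy $16\delta$, while a kink has energy $8$. With $X=\delta x$ and $s=\delta^2t/2$, the classical ansatz~\cite{KN} $\varphi\approx-4\delta\re(U(X,s)e^{-i\omega t})$ leads to the Lugiato--Lefever equation
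\begin{equation}
\mathcal R[U]:=iU_s+U_{XX}-U+2|U|^2U-i\mu(h-U)=0. \label{lle}
\end{equation}
We use the following result of Bengel and de Rijk. It is the one-pulse case of Theorem~1 in Ref.~\cite{BdR}, together with the diffusive spectral stability (Theorem~7) from which that theorem is derived. In their notation $\zeta=1$, $f=\sqrt2h$ and $u=\sqrt2U$.

\begin{proposition}[\cite{BdR}]\label{prop}
Let $h>2/\pi$, $\cos\theta_0=2/(\pi h)$ and $\sin\theta_0>0$. For each sufficiently small $\mu>0$ there are arbitrarily large $\ell$ for which Eq.~\eqref{lle} has a smooth, even, $\ell$-periodic stationary solution equal to $e^{i\theta_0}\operatorname{sech}X+O(\mu)$ on $[-\ell/2,\ell/2]$. On $2\ell$-periodic functions, all eigenvalues of the linearization have negative real part, except for the simple eigenvalue $0$ due to translations.
\end{proposition}

We fix such $h$, $\mu$ and $\ell\ge1$, with $\mu h^2\le10^{-3}$. Let $U_*$ be this solution shifted by $\ell/2$. It is still even. Its translation mode is odd, and is therefore excluded by the boundary conditions. The locked breather, centered at $L/2$, is
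\begin{equation}
\varphi_b(x,t)=-4\delta\re\big(U_*(\delta x)e^{-i\omega t}\big).
\end{equation}

To make the classification of Ref.~\cite{DF} precise, fix a level $b\in(2\pi/3,2\pi)$ and an accuracy $r>0$. We call a run
\begin{itemize}
\item[(i)] \emph{kink-type} if $|\varphi(x,t)|\ge b$ for some $x$ and some $t\le T$;
\item[(ii)] \emph{breather-only} if it is not kink-type and
\begin{equation}
\|\varphi(t)-\varphi_b(t)\|\le r\sqrt\delta \label{close}
\end{equation}
throughout a subinterval of $[0,T]$ of length $1/\eps$;
\item[(iii)] \emph{excitation-free} if it is not kink-type and, for all $t\le T$, $\varphi(t)$ is within $r\sqrt\delta$ of a constant in $L^2$.
\end{itemize}
The probabilities of these events are $f_k$, $f_b$ and $f_0$. Since $\max_t\|\varphi_b\|$ is proportional to $\sqrt\delta$, the number $r$ is a relative accuracy. We take it small enough for (ii) and (iii) to be disjoint. A level $b$ near $2\pi$ detects nearly complete $2\pi$-steps, while $b<\pi$ makes (ii) especially strict.

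Finally, we define
\begin{equation}
\Theta=\frac{\eps}{\alpha}\ln T,\qquad \mathcal E(y)=4\Big(1-\cos\frac y2\Big),\qquad E_k=\mathcal E(b),\qquad q_\lambda=1-e^{-L/(2\lambda)},
\end{equation}
with $q_0=1$. As $\eps/\alpha$ is the temperature of the white noise, $\Theta$ is the energy that the Arrhenius law makes accessible within the time $T$. Note that $2<E_k<8$, and that $E_k$ tends to the kink energy as $b\to2\pi$. For the state $(w,w_t)$ of a field we use the norm
\[
\tn{w}^2=\|(1-\partial_x^2)^{1/4}w\|^2+\|(1-\partial_x^2)^{-1/4}w_t\|^2 .
\]

\section{Results}
\label{res}

We let $\eps\to0$ with $T=e^{\alpha\Theta/\eps}$ and all other parameters fixed. ``With high probability'' (w.h.p.) means with probability tending to one in this limit.

\begin{theorem}\label{main}
Fix $b$, $r$ and a margin $\kappa\in(0,1)$. There are constants $c_0,C_1,C_2,r_1>0$ with the following property. For every $\bar\Theta>0$ there is $\delta_0>0$ such that, for all $\delta<\delta_0$, $0<\Theta\le\bar\Theta$ and $\tau,\lambda\ge0$:
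\begin{itemize}
\item[(a)] If $\lambda=0$ and $\Theta\ge E_k+\kappa+C_1\tau^2$, then $f_k\to1$.
\item[(b)] If $q_\lambda\Theta\le E_k-\kappa+\frac45\tau^2$, then $f_k\to0$.
\item[(c)] If the condition in (b) holds and $\Theta\ge C_2\delta(1+\tau^2)(1+\delta\lambda)^2$, then $f_b\to1$. Moreover, w.h.p.\ Eq.~\eqref{close} holds on a subinterval of $[0,T]$ of length $\exp[c_0\alpha\delta(1+\tau^2)/(q_\lambda\eps)]$.
\item[(d)] If $q_\lambda\Theta\le c_0\delta(1+\tau^2)$, then $f_0\to1$.
\item[(e)] Assume the conditions in (c) and $\tau+\lambda>0$. Switch the noise off at the first multiple of the driving period at which $\tn{\varphi-\varphi_b}\le r_1\sqrt\delta$. Then w.h.p.\ this happens before $T$ and before any kink-type event, and Eq.~\eqref{close} holds at all later times.
\end{itemize}
\end{theorem}

The mechanism is a separation of barriers. A kink costs an energy of order one, and a breather an energy of order $\delta$. Correlations raise both barriers, so they put kinks out of reach long before breathers. At $\tau=\lambda=0$ the theorem also gives the sequence of flat, breather-only and kink regimes seen for increasing thermal noise in Ref.~\cite{DS23}.

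\subsection{Effects of the correlation time}
\label{time}

Take $\lambda=0$ and $\Theta>E_k+\kappa$, so that white noise produces kinks. For small $\delta$, Theorem~\ref{main} gives
\begin{equation}
(f_k,f_b,f_0)\to
\begin{cases}
(1,0,0), & \tau^2\le(\Theta-E_k-\kappa)/C_1,\\[2pt]
(0,1,0), & \frac54(\Theta-E_k+\kappa)\le\tau^2\le\Theta/(C_2\delta)-1,\\[2pt]
(0,0,1), & \tau^2\ge\Theta/(c_0\delta).
\end{cases}
\end{equation}
The values of $\eps$ and $T$ are the same in the three lines. Thus $f_b(\tau)$ is nonmonotonic, with the largest possible contrast. Up to constant factors and the margin $\kappa$, the breather-only range begins at $\tau=\sqrt{\Theta-E_k}$ and ends at $\tau=\sqrt{\Theta/\delta}$. Its width is unbounded as $\delta\to0$.

The theorem also quantifies the slowdown. Let $t_b$ be the first time at which Eq.~\eqref{close} has held continuously for a duration $1/\eps$. For $\lambda\le L$, $\tau\le\delta^{-1/2}$ and small $\delta$, w.h.p.
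\begin{equation}
c_0\,\delta(1+\tau^2)\le\frac\eps\alpha\ln t_b\le C_2(1+\ell)^2\,\delta(1+\tau^2). \label{arr}
\end{equation}
To see this, apply (d) with $\Theta$ equal to the left side and (c) with $\Theta$ equal to the right side. Both values are bounded independently of $\delta$, and the condition in (b) holds for small $\delta$.

The effective noise strength is therefore of order $\eps/(1+\tau^2)$, the spectral density at the plasma frequency. At large $\tau$ this is much smaller than the variance scale $\eps/\tau$. The role of the spectral density is familiar for a single underdamped oscillator~\cite{Dyk}. Equation~\eqref{arr} establishes it for the nucleation of a breather in the full field equation.

\subsection{Effects of the correlation length}
\label{space}

Now take $\tau=0$ and again $\Theta>E_k+\kappa$. Set
\[
\lambda_-=\frac{L}{2\ln[\Theta/(\Theta-E_k+\kappa)]},\qquad
\lambda_+=\frac1\delta\Big(\sqrt{\frac{\Theta}{C_2\delta}}-1\Big).
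\]
The ratio $\lambda_+/\lambda_-$ diverges as $\delta\to0$. Since $q_\lambda\le L/(2\lambda)$, Theorem~\ref{main} gives
\begin{equation}
(f_k,f_b,f_0)\to
\begin{cases}
(1,0,0), & \lambda=0,\\
(0,1,0), & \lambda_-\le\lambda\le\lambda_+,\\
(0,0,1), & \lambda\ge L\Theta/(2c_0\delta).
\end{cases}
\end{equation}
Spatial correlations can thus be as effective as temporal ones, and the lower peak found for them in Ref.~\cite{DF} is not a general limitation.

The correlation length need not exceed the system size. For $\lambda=L/2$, the largest ratio simulated in Ref.~\cite{DF}, one has $q_\lambda=1-e^{-1}$. For any $\Theta\in(8,12.6)$, with $b$ close to $2\pi$ and $\kappa$ small, white noise then gives $f_k\to1$ while $\lambda=L/2$ gives $f_b\to1$. This direct transfer from $f_k$ to $f_b$ agrees qualitatively with the simulations.

\section{Conclusions}
\label{end}

For small breathers and weak noise, either kind of correlation can turn an almost certain production of kinks into an almost certain excitation of a breather without kinks. The barriers of both excitations grow quadratically with the correlation time in the ranges considered, and this fixes the optimal range of $\tau$ up to constants.

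Several questions remain open. The proofs need small $\delta$, so they say nothing quantitative about $\omega=0.6$ and $\alpha=0.2$. The constants $c_0$, $C_1$ and $C_2$ are not evaluated, and the upper edge of the range of $\lambda$ is only located between the orders $\delta^{-3/2}$ and $\delta^{-2}$. Also, $f_b$ counts breathers observed during a run. If the noise stays on, the breather may eventually be destroyed, and we do not claim that it is present at time $T$. A statement about the final state, which is the criterion of Ref.~\cite{DS23}, is obtained here only with the switch-off rule of part (e).

\appendix

\section{Reduction of the noise to a regular force}
\label{appA}

In this appendix constants may depend on everything except $\eps$. Let $\xi$ be white noise of intensity $2\eps$ on $[0,L]\times\mathbb R$. Let $Q$ be the operator with kernel $\mathcal K_\lambda(x-x')$ on $L^2(0,L)$, and let $R_\tau=(1+\tau\partial_t)^{-1}$ be the causal filter. Then $\gamma=R_\tau Q^{1/2}\xi$ has covariance~\eqref{cov}. Schur's test gives $\|Q\|\le q_\lambda$. The function $u=Qv$ solves $u-\lambda^2u''=v$ with $\lambda u'(0)=u(0)$ and $\lambda u'(L)=-u(L)$. Hence, for $u\in H^1$,
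\begin{equation}
\|Q^{-1/2}u\|^2=\|u\|^2+\lambda^2\|u'\|^2+\lambda\big(u(0)^2+u(L)^2\big). \label{Qinv}
\end{equation}

Divide space-time into cells of size $(L/M)\times(2\pi/\omega M)$, and let $P_M$ average over each cell. Put $\xi_M=P_M\xi$ and $\eta=R_\tau Q^{1/2}\xi_M$. Let $z$ solve $z_{tt}-z_{xx}+\alpha z_t+z=\gamma-\eta$ with zero data. It is independent of $\xi_M$. The field $\psi=\varphi-z$ has finite energy and solves
\begin{equation}
\psi_{tt}-\psi_{xx}+\alpha\psi_t+\sin\psi=g, \label{psi}
\end{equation}
with $g=F+\eta+p$ and $p=z+\sin\psi-\sin(\psi+z)$. In particular $|p|\le2|z|$. For a time interval $J$, define
\[
I_J(\eta)=\frac14\int_J\big(\|\eta\|^2+\tau^2\|\eta_t\|^2\big)dt,\qquad
S(\eta)=\frac14\int_{\mathbb R}\|Q^{-1/2}(\eta+\tau\eta_t)\|^2dt,
\]
and set $T_0=1/(\alpha\sqrt\delta)$.

\begin{lemma}\label{noise}
Let $\rho>0$. The following statements hold for all sufficiently large $M$.
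\begin{itemize}
\item[(i)] W.h.p.\ $|z|\le\rho$ on $[0,L]\times[0,T]$.
\item[(ii)] Let $\theta'>\theta>0$. W.h.p.\ $I_J(\eta)\le q_\lambda\alpha\theta'$ for every $J$ of length $T_0$ that meets $[0,e^{\alpha\theta/\eps}]$. The same holds for $\eta^+=R_\tau Q^{1/2}(1_{t>0}\xi_M)$.
\item[(iii)] Let $\eta_*$ be a given force, supported in $0\le t\le T_*$, with $S(\eta_*)<\alpha\Theta$ and $T_*$ a multiple of the period. There is a random multiple $t_0\ge0$ of the period, depending only on $\xi_M$, such that
\[
\eta(t)=\eta_*(t-t_0)+\eta_1(t)+\eta_2(t-t_0-T_*)\qquad(t\ge t_0),
\]
where $\eta_2$ has the law of $\eta^+$. W.h.p.\ $t_0+T_*\le T/2$ and $I_{[t_0,\infty)}(\eta_1)\le\rho^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $e_n$ be the normalized cosines and $\nu_n^2=1-\alpha^2/4+(\pi n/L)^2$. The Green function is $\mathcal G(x,y,t)=e^{-\alpha t/2}\sum_ne_n(x)e_n(y)\sin(\nu_nt)/\nu_n$. The variable $z(x,t)$ is the integral of $\xi(y,u)$ against $(1-P_M)v_{x,t}$, where
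\[
v_{x,t}=Q^{1/2}R_\tau^*\big[1_{0<u<t}\,\mathcal G(x,y,t-u)\big].
\]
Since $\sum_n\min(\nu_n^{-2},\Delta^2)\le C\Delta$, we have $\|v_{x,t}-v_{x',t'}\|_{L^2}^2\le C(|x-x'|+|t-t'|)$. By this and the exponential decay of $\mathcal G$, the functions $v_{x,t}$, shifted back by whole periods, form a relatively compact set in $L^2$. The projections $P_M$ commute with these shifts and tend strongly to the identity. Hence $\beta_M=\sup_{x,t}\|(1-P_M)v_{x,t}\|_{L^2}^2\to0$.

By Dudley's bound and the Borell--TIS inequality~\cite{AT}, the probability that $|z|$ exceeds $\rho$ during a given period is at most $2\exp[-(\rho-C\sqrt\eps)^2/(4\eps\beta_M)]$. A union bound proves (i) once $4\alpha\Theta\beta_M<\rho^2$.

(ii) By Plancherel's theorem, the map $\xi\mapsto(\eta,\tau\eta_t)$ has norm at most $\sqrt{q_\lambda}$ on space-time $L^2$. For $|J|=2T_0$ we also have $\langle I_J(\eta)\rangle\le C\eps$, uniformly in $J$. Gaussian concentration gives
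\[
\mathbb P\big(I_J(\eta)>q_\lambda\alpha\theta'\big)\le\exp\big[-(\sqrt{\alpha\theta'}-C\sqrt\eps)^2/\eps\big].
\]
Take a union bound over $O(e^{\alpha\theta/\eps})$ overlapping intervals. The proof for $\eta^+$ is the same.

(iii) Let $\xi_*=Q^{-1/2}(\eta_*+\tau\partial_t\eta_*)$, preceded by a waiting time $T_w$ of whole periods on which it vanishes. Divide $t\ge0$ into blocks of length $T_w+T_*$. Call a block good if, on it, $\xi_M$ is within $\rho$ of the translate of $\xi_*$ in $L^2$. For large $M$, $\|P_M\xi_*-\xi_*\|_{L^2}\le\rho/2$. On a block, $\xi_M$ is a finite-dimensional Gaussian vector with covariance $2\eps\,\mathrm{Id}$. For any $0<\rho'\le\rho/2$, the block is thus good with probability at least $c\exp[-(\|\xi_*\|_{L^2}+\rho')^2/(4\eps)]$. The blocks are independent and $\|\xi_*\|_{L^2}^2<4\alpha\Theta$. So w.h.p.\ the first good block ends before $T/2$.

Let $t_0$ be the end of its waiting time. The noise after this block has its unconditioned law, and generates $\eta_2$. The mismatch within the block contributes to $\eta_1$ a term with $I\le\rho^2/4$. For $\tau>0$, the earlier noise contributes $e^{-(t-t_0+T_w)/\tau}\eta(t_0-T_w)$. By (ii), w.h.p.\ $\|\eta\|$ is bounded on $[0,T]$ by a constant independent of $M$ and $T_w$. Choosing $T_w$ large, before $M$, gives this term $I_{[t_0,\infty)}\le\rho^2/4$ as well.
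\end{proof}

From now on, constants $c,C$ are independent of $\delta,\tau,\lambda,\eps$, and $o(1)$ refers to $\delta\to0$. The tolerance $\rho\le\alpha\delta$ is chosen after $\delta$ and $\eta_*$, as small as needed.

\section{Energy estimates and absence of kinks}
\label{appB}

For a solution of Eq.~\eqref{psi} with any force $g$, let $E=\int_0^L(\frac12\psi_t^2+\frac12\psi_x^2+1-\cos\psi)\,dx$. Then
\begin{equation}
\dot E=-\alpha\|\psi_t\|^2+(g,\psi_t)\le-\frac\alpha2\big(\|\psi_t\|^2+\|g\|^2\big)+\frac{\|g\|^2}\alpha. \label{dE}
\end{equation}

\begin{lemma}\label{energy}
Fix $b_+<2\pi$ and $E_1>0$. For small $\delta$, on any time interval where $\|\psi\|_\infty\le b_+$ and $E\le E_1$,
\begin{gather}
\|\psi\|^2\le CE,\qquad \mathcal E(\|\psi\|_\infty)\le(1+C\delta)E, \label{bog}\\
\sup_{[t,t+1]}E\le C\int_t^{t+1}\big(\|\psi_t\|^2+\|g\|^2\big)du, \label{obs}\\
E(t)\le2e^{-c\alpha(t-t')}E(t')+\frac2\alpha\int_{t'}^te^{-c\alpha(t-u)}\|g(u)\|^2du\qquad(t'\le t). \label{dec}
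\end{gather}
The constants depend only on $b_+$ and $E_1$.
\end{lemma}

\begin{proof}
We have $\psi^2\le C(1-\cos\psi)$. This gives the first bound, and also $\min_x\psi^2\le CE/L$. Bogomol'nyi's inequality $\frac12\psi_x^2+1-\cos\psi\ge2|\psi_x\sin(\psi/2)|$ gives $E\ge\mathcal E(\max|\psi|)-\mathcal E(\min|\psi|)$. This proves Eq.~\eqref{bog}.

Let $d^2$ be the integral in Eq.~\eqref{obs}. Since $E\le E_1$, we may assume that $d$ is small. Let $\chi\ge0$ be a smooth bump of integral one in $(t,t+1)$, and put $\Phi=\int\chi\psi\,du$. Then $\|\Phi\|_{H^1}\le C$ and $\|\psi-\Phi\|\le d$, so $\|\psi-\Phi\|_\infty\le C\sqrt d$. Averaging Eq.~\eqref{psi} gives $\|\Phi''-\sin\Phi\|\le Cd$, with $\Phi'=0$ at both ends.

The function $\Pi=\frac12\Phi'^2-(1-\cos\Phi)$ therefore satisfies $\int|\Pi|\le C$ and $\int|\Pi'|\le Cd$. Thus $|\Pi|\le C(\delta+d)$. At a maximum of $|\Phi|$ we have $\Phi'=0$, so $1-\cos\|\Phi\|_\infty\le C(\delta+d)$. Because $\|\Phi\|_\infty\le b_+<2\pi$, it follows that $\|\psi\|_\infty\le1$ for small $d$ and $\delta$. In that range $\psi\sin\psi\ge1-\cos\psi$. Testing Eq.~\eqref{psi} with $\chi\psi$ gives
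\[
\int\chi\big(\|\psi_x\|^2+(\psi,\sin\psi)\big)
=\int\big(\chi\|\psi_t\|^2+\chi'(\psi,\psi_t)+\chi(g-\alpha\psi_t,\psi)\big).
\]
Hence $\int\chi E\le Cd^2+Cd\sup\sqrt E$. By Eq.~\eqref{dE}, $E$ varies by at most $2d^2$ on the interval, and Eq.~\eqref{obs} follows.

Equations~\eqref{dE} and~\eqref{obs} give $E(t+1)\le(1-c\alpha)E(t)+\alpha^{-1}\int_t^{t+1}\|g\|^2$. Iterating, and using Eq.~\eqref{dE} on the last fractional step, gives Eq.~\eqref{dec}.
\end{proof}

\paragraph{A priori bounds}
Set $b_+=\pi+b/2$, $E_1=20(\bar\Theta+1)$ and $\Theta'=\Theta+\kappa/2$. We work on the event of Lemma~\ref{noise}(i) and (ii), with $(\theta,\theta')=(\Theta,\Theta')$. The force $g_1=F+p$ obeys $\|g_1\|^2\le C\alpha^2\delta$. As long as Lemma~\ref{energy} applies, Eq.~\eqref{dec} gives
\[
E\le\frac{16\Theta'}{1-e^{-c/\sqrt\delta}}+C\delta<E_1-1 .
\]
By continuity, this bound holds on $[0,T]$ until $\|\psi\|_\infty$ reaches $b_+$. Up to that time, integrating Eq.~\eqref{dE} and using Eq.~\eqref{obs} also gives
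\begin{equation}
\alpha\int_JE\,dt\le C\qquad\text{whenever }|J|\le T_0. \label{int}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Since $|z|\le\delta$, it suffices to show that $\|\psi\|_\infty<b-\delta$ on $[0,T]$. Suppose that this level is first reached at $t_2\le T$. There is $t_0\in[t_2-T_0,t_2]$ with $E(t_0)\le C\sqrt\delta$: take $t_0=0$ if $t_2\le T_0$, and otherwise use Eq.~\eqref{int}. Let $t_1\in(t_0,t_2)$ be the first time after $t_0$ with $\|\psi\|_\infty=2\pi/3$, and let $J=[t_0,t_0+T_0]$. By Eq.~\eqref{bog}, $E(t_1)\ge2-o(1)$ and $E(t_2)\ge E_k-o(1)$. By Eq.~\eqref{int} and the Cauchy--Schwarz inequality,
\begin{equation}
\int_{t_0}^{t_2}\big(|(g_1,\psi_t)|+\alpha|(g,\psi)|\big)dt\le C\delta^{1/4}. \label{err}
\end{equation}
Since $(\eta,\psi_t)-\alpha\|\psi_t\|^2\le\|\eta\|^2/(4\alpha)$, the energy identity yields
\begin{equation}
\frac1{4\alpha}\int_J\|\eta\|^2dt\ge E_k-o(1). \label{low1}
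\end{equation}

For $\tau>0$ we claim that, in addition,
\begin{equation}
\frac1{4\alpha}\int_J\|\eta_t\|^2dt\ge\frac45. \label{low2}
\end{equation}
Suppose not. Then $\eta$ and $\eta_t$ both have squared $L^2(J)$ norm at most $C\alpha$, so $\sup_J\|\eta\|^2\le C\alpha$. Consider the modified energy
\[
\tilde E=E+(\psi,\alpha\psi_t-\eta)+\tfrac12\alpha^2\|\psi\|^2=E+o(1).
\]
Equation~\eqref{psi} gives
\[
\frac{d\tilde E}{dt}=-\alpha\|\psi_x\|^2-\alpha(\psi,\sin\psi)-(\eta_t,\psi)+(g_1,\psi_t)+\alpha(g,\psi).
\]
On $[t_0,t_1]$ we have $\psi\sin\psi\ge m_0\psi^2$ with $m_0=3\sqrt3/(4\pi)$. The first three terms therefore sum to at most $\|\eta_t\|^2/(4\alpha m_0)$. Integrating and using Eq.~\eqref{err}, the left side of Eq.~\eqref{low2} is at least $2m_0-o(1)$. Since $2m_0>0.82$, the claim follows.

Equations~\eqref{low1} and~\eqref{low2} give $I_J(\eta)/\alpha\ge E_k+\frac45\tau^2-o(1)>q_\lambda\Theta'$. This contradicts Lemma~\ref{noise}(ii).
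\end{proof}

\section{Stability of the flat and breather states}
\label{appC}

We use two envelopes. The first is the $X$-independent solution $U_0(s)$ of Eq.~\eqref{lle} with $U_0(0)=0$. Duhamel's formula gives $|U_0|\le2\mu h+2\mu^{-1}\sup|U_0|^3$, so $|U_0|\le3\mu h$ by continuity. The second is $\chi(s-s_1)U_*(X)$ for $s\ge s_1$. Here $s_1$ is arbitrary, and $\chi$ is a fixed smooth function equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. For either envelope $U$, put
\[
\varphi_U=-4\delta\re(Ue^{-i\omega t})+\tfrac13\delta^3\re(U^3e^{-3i\omega t}),\qquad
\eta_U=4\delta^3\re(\mathcal R[U]e^{-i\omega t}).
\]
Substitution shows that $\varphi_U$ solves Eq.~\eqref{psi} with $g=F+\eta_U+O(\delta^5)$, uniformly in $x$ and $t$. Let $\bar\tau=\min(\tau,1/\delta)$.

\begin{lemma}\label{shadow}
There are $K\ge1$ and $\sigma_0>0$, depending only on the data fixed after Proposition~\ref{prop}, such that the following holds for $\sigma\le\sigma_0$ and $\delta$ small in terms of $\sigma$. Let $\psi$ solve Eq.~\eqref{psi} on $[t_0,t_1]$ with $g=F+\eta_U+p_1+p_2$. Assume that
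\[
\tn{(\psi-\varphi_U)(t_0)}\le\sigma\sqrt\delta,\qquad |p_1|\le\sigma\delta^3,\qquad I_J(p_2)\le\sigma^2\delta^3(1+\bar\tau^2)
\]
for all $J$ of length $2/\delta^2$ starting in $[t_0,t_1]$. Then $\tn{\psi-\varphi_U}\le K\sigma\sqrt\delta$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Extend all functions evenly to the circle $X\in\mathbb R/2\ell\mathbb Z$. Define
\[
\nu=(1-\alpha^2/4-\delta^2\partial_X^2)^{1/2},\qquad B=\nu^{-1/2},\qquad\Omega=2(\nu-\omega)/\delta^2 .
\]
On the mode $k_n=\pi n/\ell$ we have $\Omega_n\ge0$, and $\Omega_n\to1+k_n^2$ as $\delta\to0$. Put $W=(\psi-\varphi_U)/\delta$ and
\[
a=e^{i\omega t}\big[\nu^{1/2}W+iB(W_t+\tfrac\alpha2W)\big],\qquad\text{so that}\quad W=\re(e^{-i\omega t}Ba).
\]
Write $|\cdot|_2$ for the $L^2(dX)$ norm, and $L^p$ for norms in $dX\,ds$ over a unit interval of $s$. Then $|a|_2$ is comparable to $\tn{\psi-\varphi_U}/\sqrt\delta$. Expanding $y-\sin y$ about $\varphi_U$ gives
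\begin{equation}
a_s=-(i\Omega+\mu)a+2ie^{i\omega t}B\big[VW+N+\delta^{-3}(p_1+p_2)\big], \label{aeq}
\end{equation}
where $V=8[\re(Ue^{-i\omega t})]^2$ and $|N|\le C(\delta^2+\delta^2|W|+W^2+|W|^3)$. The linear part is
\begin{equation}
a_s=-(i\Omega+\mu)a+iBV\big(Ba+e^{2i\omega t}B\bar a\big). \label{lin}
\end{equation}

\emph{Step 1: a dispersive estimate, uniform in $\delta$.}
We adapt the $L^4$ estimate of Zygmund and Bourgain~\cite{Zyg,Bou}. For $D\ge1$, let $u=\sum_{\nu_n\le D}a_ne^{i(k_nX-\Omega_ns)}$ with constant $a_n$. The $m$th spatial Fourier coefficient of $|u|^2$ is
\[
\sum_na_{n+m}\bar a_ne^{-i(\Omega_{n+m}-\Omega_n)s}.
\]
In this range $d^2\Omega/dk^2\ge D^{-3}$, so the frequencies in the sum are separated by at least $c|m|D^{-3}$. For frequencies $\beta_n$ separated by $\Delta$, one has $\int_0^1|\sum c_ne^{i\beta_ns}|^2ds\le(1+2\pi/\Delta)\sum|c_n|^2$~\cite{MV}. Use this for $|m|>D^{3/2}$, and the Cauchy--Schwarz inequality for $|m|\le D^{3/2}$. The result is $\|u\|_{L^4}^4\le CD^{3/2}|a|_2^4$.

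The operator $B$ gains $D^{-1/2}$ on the dyadic shell $\nu\sim D$, and $3/8<1/2$. Summing over shells gives $\|Be^{-i\Omega s}a\|_{L^4}\le C|a|_2$. By duality and the Christ--Kiselev lemma~\cite{CK}, which applies because $4/3<4$, solutions of $a_s=-(i\Omega+\mu)a+BG_1+G_2$ on $[s_0,s_0+1]$ satisfy
\begin{equation}
\sup|a|_2+\|Ba\|_{L^4}\le C\big(|a(s_0)|_2+\|G_1\|_{L^{4/3}}+\|G_2\|_{L^2}\big). \label{str}
\end{equation}
The term containing $V$ in Eq.~\eqref{lin} is a uniformly bounded operator on $L^2(dX)$. Treating it as part of $G_2$ and using Gronwall's inequality, Eq.~\eqref{str} also holds when this term is included.

\emph{Step 2: solutions of Eq.~\eqref{lin} decay exponentially, uniformly in $\delta$.}
They obey
\begin{equation}
\frac{d}{ds}\big(e^{2\mu s}|a|_2^2\big)=2e^{2\mu s}\im\int e^{-2i\omega t}V(Ba)^2dX. \label{mass}
\end{equation}
For $U=U_0$ we have $V\le72\mu^2h^2<\mu/10$ and $\|B\|^2\le2$, and decay follows. For the second envelope it suffices to treat $U=U_*$. We use a weak-limit argument in the spirit of Ball's energy method~\cite{Ball}.

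Fix $s_*>0$. Take $\delta_j\to0$ and even solutions $a^j$ on $[0,s_*]$ with $|a^j(0)|_2=1$, with arbitrary initial phases $\omega t$. They are bounded in $L^2$, and each Fourier coefficient is uniformly Lipschitz in $s$. Along a subsequence, every coefficient converges uniformly. Since $U_*$ is smooth, the Riemann--Lebesgue lemma removes the rapidly oscillating terms. The weak limit therefore solves
\[
a_s=\mathcal La:=i(a_{XX}-a+4|U_*|^2a+2U_*^2\bar a)-\mu a,
\]
which is the linearization of Eq.~\eqref{lle}.

We next pass to the limit in the time integral of Eq.~\eqref{mass}. We have
\[
e^{-2i\omega t}V=2\bar U_*^2+4|U_*|^2e^{-2i\omega t}+2U_*^2e^{-4i\omega t}.
\]
The three coefficients have absolutely summable Fourier series. So it suffices to consider sums over $n$ of the terms $B_nB_{n'}e^{2\mu s-im\omega t}a^j_na^j_{n'}$, with $n+n'$ fixed and $m\in\{0,2,4\}$. By Eq.~\eqref{lin}, the derivative of such a term is $-i(\Omega_n+\Omega_{n'}+2m\omega/\delta^2)$ times the term, plus a remainder bounded in $\ell^1_n$. The three frequencies are nonnegative, so they cannot cancel. The time integral of the part with $|n|>n_0$ is thus at most $C/\Omega_{n_0}$, which tends to $C/(1+k_{n_0}^2)$. The finitely many other terms converge. Letting $n_0\to\infty$ and comparing with the corresponding identity for $a$, we get
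\begin{equation}
\lim_j|a^j(s_*)|_2^2=e^{-2\mu s_*}\big(1-|a(0)|_2^2\big)+|e^{s_*\mathcal L}a(0)|_2^2. \label{ball}
\end{equation}

The same computation applies to solutions of $a_s=\mathcal La$ whose data tend weakly to zero. It shows that the essential norm of $e^{s_*\mathcal L}$ is at most $e^{-\mu s_*}$, so this semigroup is quasi-compact. A quasi-compact semigroup decays exponentially if all eigenvalues of its generator have negative real part~\cite[Sec.~V.3]{EN}. On even functions this is the case, by Proposition~\ref{prop}. Choose $s_*$ with $e^{-2\mu s_*}+\|e^{s_*\mathcal L}\|^2<1/4$. By Eq.~\eqref{ball}, for all small $\delta$ the propagator of Eq.~\eqref{lin} over any interval of length $s_*$ has norm at most $1/2$.

Combining this decay with Eq.~\eqref{str} on successive unit intervals, we obtain for Eq.~\eqref{lin} with sources $BG_1+G_2$
\begin{equation}
\sup|a|_2+\sup\|Ba\|_{L^4}\le C\big(|a(s_0)|_2+\sup\|G_1\|_{L^{4/3}}+\sup\|G_2\|_{L^2}\big). \label{glob}
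\end{equation}
The suprema run over all times, or all unit intervals, after $s_0$.

\emph{Step 3: the forces.}
The Jacobian is $dX\,ds=\frac12\delta^3dx\,dt$. The source $\delta^{-3}p_1$ has $L^2$ norm at most $C\sigma$, and so does $\delta^{-3}p_2$ if $\tau\le1$. If $\tau>1$, the hypothesis gives
\[
\int_J\big(\delta^2\|p_2\|^2+\|\partial_tp_2\|^2\big)dt\le8\sigma^2\delta^3,\qquad\text{and hence}\quad\sup_J\|p_2\|\le C\sigma\delta .
\]
In this case replace $a$ by $\tilde a=a-\delta^{-1}e^{i\omega t}\nu^{-3/2}p_2$. In Eq.~\eqref{aeq}, the source containing $p_2$ becomes $-2\delta^{-3}e^{i\omega t}\nu^{-3/2}(\partial_t+\alpha/2)p_2$, whose $L^2$ norm is at most $C\sigma$. Now $W=\re(e^{-i\omega t}B\tilde a)+Z$ with $Z=\delta^{-1}\nu^{-2}p_2$. We have $|a-\tilde a|_2\le C\sigma\sqrt\delta$ and, by the Sobolev inequality in $x$,
\[
\|Z\|_{L^4}^4\le C\delta^{-1}\sup_J\|p_2\|^2\int_J\|p_2\|^2dt\le C\sigma^4\delta^2 .
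\]
The additional source $VZ$ is therefore also $O(\sigma)$ in $L^2$.

\emph{Step 4: the nonlinear term.}
Let $y(s')$ be the supremum of $\|W\|_{L^4}$ over the unit intervals, cut off at $s'$. It is continuous and initially zero. By H\"older's inequality, $\|N\|_{L^{4/3}}\le C(\delta^2+\delta^2y+y^2+y^3)$. Equation~\eqref{glob} gives
\[
\sup_{s\le s'}|a|_2+y\le C(\sigma+\delta^2+\delta^2y+y^2+y^3).
\]
For small $\sigma$ and $\delta^2\le\sigma$, a continuity argument bounds the left side by $C\sigma$.
\end{proof}

\section{Excitation of breathers}
\label{appD}

Fix
\[
\sigma_1=\min\Big(\sigma_0,\frac r{2K}\Big),\qquad r_1=\frac{\sigma_1}2,\qquad\sigma=\frac{\sigma_1}{8K},\qquad c_0=\frac{\sigma^2}{8\mu}.
\]
For small $\delta$ we have $T_0\ge2/\delta^2$, so Lemma~\ref{noise}(ii) controls the intervals used in Lemma~\ref{shadow}. For $U=U_*$ we have $\tn{\varphi_U-\varphi_b}=O(\delta^{5/2})$.

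\begin{proof}[Proof of Theorem~\ref{main}(d)]
For small $\delta$ the condition in (b) holds, so $f_k\to0$. Also $q_\lambda\Theta\le c_0\delta(1+\bar\tau^2)$, since $\bar\Theta\le c_0/\delta$. Lemma~\ref{noise}(ii) with $\theta'=2\Theta$ gives $I_J(\eta)\le\sigma^2\delta^3(1+\bar\tau^2)$. Apply Lemma~\ref{shadow} with $U=U_0$, $\eta_U=0$, $p_1=p$ and $p_2=\eta$. The initial mismatch is $O(\delta^{5/2})$. Thus $\|\varphi-\varphi_U\|\le K\sigma\sqrt\delta+\rho\sqrt L\le r\sqrt\delta$ on $[0,T]$, and $\varphi_U$ does not depend on $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
We construct a single force $\eta_*$ that creates the breather whatever the preceding state. It has three stages.
\begin{enumerate}
\item It vanishes for a time $2T_0$.
\item It changes smoothly to $-F$ over a time $1/\alpha$, and then equals $-F$ for a time $K_0/\alpha$.
\item It equals $\eta_U$ with $U=\chi(s-s_1)U_*$, where $s_1$ marks the end of stage 2.
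\end{enumerate}
The stages join smoothly, because $\eta_U=-F$ for $s\le s_1$. Moreover $\eta_U=0$ for $s\ge s_1+1$. The force is nonzero for a time $O(1/\alpha)$. Both $\eta_*$ and $\partial_t\eta_*$ are $O(\delta^3)$, and their $x$-derivatives are $O(\delta^4)$. Equation~\eqref{Qinv} gives
\begin{equation}
S(\eta_*)\le C\frac{\delta^6}\alpha(1+\tau^2)\Big(\frac1\delta+\lambda^2\delta+\lambda\Big)\le C'\alpha\delta(1+\tau^2)(1+\delta\lambda)^2,
\end{equation}
where $C'$ depends on $K_0$. Take $C_2>C'$. By Lemma~\ref{noise}(iii), w.h.p.\ the noise reproduces $\eta_*$ before $T/2$, up to the error $\eta_1$.

By \ref{appB}, Lemma~\ref{energy} applies on all of $[0,T]$. After the first half of stage 1, Eq.~\eqref{dec} gives $E=O(\delta)$ until the end of stage 2. On this time range we may therefore use Lemma~\ref{energy} with $(b_+,E_1)=(2,1)$, whose constants do not depend on $\bar\Theta$. This gives $E\le C\delta$ at the end of stage 1. For small $\rho$, it then gives $E\le Ce^{-cK_0}\delta$ at the end of stage 2. Since $\tn\psi^2\le CE$, we can fix $K_0$, independently of $\bar\Theta$, so that $\tn\psi\le\sigma\sqrt\delta$ when stage 3 begins.

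Put $\theta=c_0\delta(1+\tau^2)/q_\lambda$. As $1/q_\lambda\le1+2\delta\lambda$, we have $\theta<\Theta$ if $C_2$ is large. The hypothesis of (c) also implies $\tau\le1/\delta$ for small $\delta$. Lemma~\ref{noise}(ii) with $\theta'=2\theta$ shows that w.h.p.\ $I_J(\eta_2)\le\frac14\sigma^2\delta^3(1+\tau^2)$ for a time $e^{\alpha\theta/\eps}\le T/2$. Apply Lemma~\ref{shadow} from the start of stage 3, with $p_1=p$ and with $p_2$ the sum of $\eta_1$ and the shifted $\eta_2$. For a time $e^{\alpha\theta/\eps}$ after $t_0+T_*$, we obtain
\begin{equation}
\tn{\psi-\varphi_b}\le K\sigma\sqrt\delta+O(\delta^{5/2})\le\tfrac12r_1\sqrt\delta. \label{cap}
\end{equation}
Since $|z|\le\rho$, Eq.~\eqref{close} follows. Together with (b), this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(e)]
If $\tau+\lambda>0$, then $\langle\|z\|_{H^1}^2+\|z_t\|^2\rangle=O(\eps)$ uniformly in $t$, at fixed $\delta,\tau,\lambda$. Indeed, $1-P_M$ is a contraction, so the $n$th mode contributes at most a constant times $\eps(e_n,Qe_n)$. This is summable if $\lambda>0$. If $\tau>0$, applying $R_\tau^*$ to the oscillating kernel of that mode gains a factor $O(1/\nu_n)$ in $L^2$, and the sum again converges.

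The time $t_0+T_*$ is a multiple of the period and is independent of $z$. By Markov's inequality and Eq.~\eqref{cap}, w.h.p.\ the switch-off condition is met at that time, if not earlier. By (b), w.h.p.\ no kink-type event has occurred. At the switch-off, $\varphi$ has finite energy and $\tn{\varphi-\varphi_U}\le\sigma_1\sqrt\delta$ for $U=U_*$. Lemma~\ref{shadow}, applied to $\varphi$ with $p_1=p_2=0$, gives $\|\varphi-\varphi_b\|\le K\sigma_1\sqrt\delta+O(\delta^{5/2})\le r\sqrt\delta$ at all later times.
\end{proof}

\section{Excitation of kinks}
\label{appE}

We prove Theorem~\ref{main}(a) by reversing a relaxation path, as is customary for thermal activation~\cite{FW}.

\paragraph{The relaxation path}
The profile $4\arctan(e^{-x}\tan(b_1/4))$ has energy $\mathcal E(b_1)$ on $x\ge0$. Take $b_1$ slightly above $b$ and approximate in $H^1$. This gives a smooth, even, compactly supported $\Phi_0$ with $b<\Phi_0(0)\le\|\Phi_0\|_\infty<b_+$, whose energy on $x\ge0$ is
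\[
E_*<\min\{E_k+\kappa/4,\ \mathcal E(b_+)\}.
\]
Let $u$ solve Eq.~\eqref{psi} with $g=0$ and data $(\Phi_0,0)$. Its energy decreases, so by Eq.~\eqref{bog} its amplitude never reaches $b_+$. Equation~\eqref{dec} gives $E\le16e^{-c\alpha t}$. We claim that
\begin{equation}
\alpha\int_0^\infty\|u_t\|^2dt\le E_*,\qquad\alpha\int_0^\infty\|u_{tt}\|^2dt\le C, \label{relax}
\end{equation}
with $C$ depending only on $b$ and $\Phi_0$.

The first bound is the energy identity. For the second we use a classical higher conservation law of the SG equation~\cite{Lamb}. Extend $u$ evenly to a circle of length $2L$, where it is smooth. Put $\partial_\pm=\partial_t\pm\partial_x$, $y=\partial_+u$ and $Y=\partial_+y$. Then $\partial_-y=-\sin u-\alpha u_t$, and
\[
\partial_-\big(Y^2-\tfrac14y^4\big)+\partial_+(y^2\cos u)=\alpha\big[-Y^2+Y(\sin u+\alpha u_t)+y^3u_t\big].
\]
Since $2y_x=Y-\partial_-y$, we have $\|y\|_\infty^2\le C(E+\sqrt E\|Y\|)$. As $E\le8$, this gives $\int(y^4+|y^3u_t|)\le\frac14\|Y\|^2+CE$. Hence $H=\int(Y^2-\frac14y^4+y^2\cos u)\,dx$ satisfies
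\[
H\ge-C,\qquad H(0)\le C,\qquad\dot H\le-\tfrac\alpha2\|Y\|^2+C\alpha E .
\]
Thus $\alpha\int\|Y\|^2dt\le C$. Finally $2y_t=Y+\partial_-y$, and $u_{tt}$ is the even part of $y_t$. This proves Eq.~\eqref{relax}.

\paragraph{The uniform solution}
Let $\varphi_0(t)$ be the $x$-independent solution that starts from rest while $F$ is switched on by a monotone cutoff. The linear response to a sudden switch-on is at most $2A/\delta^2=8h\mu\delta$. By superposition, the same holds for a monotone one. Duhamel's formula gives $|\varphi_0|\le8h\mu\delta+(2\alpha)^{-1}\sup|\varphi_0|^3$. Hence $|\varphi_0|\le9h\mu\delta$, and the first two derivatives of $\varphi_0$ are likewise $O(\delta)$.

Let $\varphi_0+w$ solve the same equation. While $\|w\|_\infty\le h\mu\delta$,
\[
|w_{tt}-w_{xx}+\alpha w_t+w|\le\tfrac12(10h\mu\delta)^2|w|\le\alpha|w|/20 .
\]
The linear propagator has norm at most $2e^{-\alpha t/2}$ on $H^1\times L^2$. By Gronwall's inequality, perturbations of size $o(\delta)$ in this space decay at a rate of at least $\alpha/4$.

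\paragraph{The force}
All cutoffs below are smooth and monotone, and vary over a time $1/\alpha$. Define $\eta_*$ in four stages.
\begin{enumerate}
\item Switch on $-F$, keep it for a time $T_0$, and switch it off. Let $\varphi_0$ start from rest when the switch-off begins.
\item Wait for a time $T_1$ with $\eta_*=0$.
\item Choose $\eta_*$ so that $\chi_1\varphi_0$ solves Eq.~\eqref{psi} with $g=F+\eta_*$, where $\chi_1$ falls from $1$ to $0$.
\item Restarting the clock, do the same for $\chi_2(t)v(t)$ on $0\le t\le T_0$, where $v(t)=u(T_0-t)$ and $\chi_2$ rises from $0$ to $1$ at the start. At the end $v_t=0$, so $\eta_*=-F$, which is then switched off.
\end{enumerate}
In stage 4,
\[
\eta_*=-F+2(\alpha\chi_2+\chi_2')v_t+(\chi_2''+\alpha\chi_2')v+\sin(\chi_2v)-\chi_2\sin v .
\]
Where $\chi_2\ne1$, the energy of $v$ is $O(e^{-c/\sqrt\delta})$. The term $-F$ and the forces of the other stages are $O(\delta^3)$, as are their time derivatives. They act for a time $O(T_0)$, so their squared space-time norms are $O(\alpha\sqrt\delta)$. For $\lambda=0$ we have $S=I_{\mathbb R}$, and Eq.~\eqref{relax} gives
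\[
S(\eta_*)\le\alpha\big(E_*+o(1)+C_1\tau^2\big)<\alpha\Theta,
\]
with $C_1$ independent of $T_1$ and $\bar\Theta$.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Lemma~\ref{noise}(iii), w.h.p.\ the noise reproduces $\eta_*$ from some time $t_0$, before $T/2$. Suppose that the run is not kink-type. Then $\|\psi\|_\infty\le b+\rho$, and the a priori bound of \ref{appB} gives $E<E_1-1$ on $[0,T]$.

Let $\hat\psi$ have the same state as $\psi$ at $t_0$, and be driven exactly by $F+\eta_*$. The nonlinearity is globally Lipschitz. So for small $\rho$, $\hat\psi$ stays arbitrarily close to $\psi$ in $H^1\times L^2$ during the four stages, and Lemma~\ref{energy} applies to it. Stage 1 reduces its energy to $O(e^{-c/\sqrt\delta})$ before the drive returns. It then converges exponentially to $\varphi_0$, uniformly in the initial state.

Stages 3 and 4 amplify errors by a factor independent of $T_1$. We fix $T_1$ large, and then $\rho$ small. When $v$ reaches $\Phi_0$, the fields $\hat\psi$, $\psi$ and $\varphi$ are then uniformly as close to $\Phi_0$ as we wish. Since $\Phi_0(0)>b$, the run is kink-type, which is a contradiction.
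\end{proof}

\end{document}
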